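\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{sett}[thm]{Setup}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Qrob}{{\mathbb Q}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf [#1]}\ }

\title[Removal lemma by a change of measure]{Removal Lemma for Infinitely Many
Forbidden Hypergraphs by a Change of Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ishigami's removal lemma for infinite families of
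forbidden colored partite hypergraphs. The edited hypergraph is drawn from a
limit of random samples, whose law is multiplied by an explicit density. The
number of edits is bounded by Jensen's inequality and the chain rule for
entropy. The proof needs no regularity lemma, counting lemma, ultraproduct or
representation theorem.
\end{abstract}

\maketitle

\section{Introduction}

The first removal lemma, for triangles, goes back to Ruzsa and Szemer\'edi
\cite{RuSz}. Its extension to one forbidden hypergraph was obtained from
hypergraph regularity by Gowers \cite{G} and by Nagle, R\"odl, Schacht and
Skokan \cite{NRS,RSk}. That extension already implies the multidimensional
Szemer\'edi theorem \cite{So}. Tao \cite{Tao} later proved it by passing to an
infinite random hypergraph.

Alon and Shapira \cite{AS1,AS2} showed that for graphs one may forbid
infinitely many subgraphs at once. Ishigami \cite{I} proved the following
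version for partite hypergraphs. Call an $r$-partite hypergraph
{\bf $h$-vertex} if it has $h$ vertices in every part. Here a {\bf copy} of $F$
in $G$ is a map of vertices, not necessarily injective, which preserves parts,
edges and non-edges.

\begin{thm}[Removal lemma for an infinite family]\label{thm:simple}
Let $r\ge k\ge1$ and $\varepsilon>0$. For each $h\ge 1$ let $\cF_h$ be a family
of $h$-vertex $r$-partite $k$-uniform hypergraphs. There are $c>0$ and $h_0$
such that, for all $N$, every $N$-vertex $r$-partite $k$-uniform hypergraph $G$
satisfies {\rm(i)} or {\rm(ii)}.
\begin{itemize}
\item[(i)] After at most $\varepsilon\binom rkN^k$ additions and deletions of
edges, $G$ has no copy of any member of $\bigcup_h\cF_h$.
\item[(ii)] For some $h\le h_0$, some $F\in\cF_h$ has at least $cN^{rh}$ copies
in $G$.
\end{itemize}
\end{thm}

The main theorem of \cite{I} also allows several colors, unspecified edges in
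the forbidden hypergraphs, and arbitrary weights on the vertices. We state it as
Theorem~\ref{thm:main} and prove it in that generality.

The idea is as follows. Suppose that every forbidden hypergraph has density
tending to $0$ in a sequence $G_1,G_2,\dots$. Along a subsequence, random
samples from $G_n$ converge in law to a random hypergraph $X$, which almost
surely contains nothing forbidden. Put $X$ on the vertex set of a single $G_n$.
It is unlikely to resemble $G_n$. However, we may multiply its law by any
probability density, because null events remain null. We write down a density
under which $X$ agrees with $G_n$ on most edges.

\section{Testability}

A property of $r$-partite $k$-uniform hypergraphs is {\bf hereditary} if it is
preserved by isomorphisms that respect the parts and by deletion of vertices. An
$N$-vertex hypergraph is {\bf $\varepsilon$-far} from the property if more than
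$\varepsilon\binom rkN^k$ changes are needed to attain it. The property is
{\bf testable with one-sided error} if for each $\varepsilon>0$ some randomized
procedure, making a number of queries bounded independently of $N$, always
accepts inputs with the property and rejects $\varepsilon$-far inputs with
probability at least $0.9$. We recall the application in \cite{I}.

\begin{cor}
Hereditary properties of $r$-partite $k$-uniform hypergraphs are testable with
one-sided error.
\end{cor}

\begin{proof}
{\bf [The test]} Given the property $\cP$, let $\cF_h$ consist of the $h$-vertex
hypergraphs outside $\cP$. Take $c\le1$ and $h_0$ from
Theorem~\ref{thm:simple}. If $N<rh_0^2/c$, read the whole input. Otherwise run
$\lceil6/c\rceil$ independent rounds. In each, choose $h_0$ distinct random
vertices from every part, and reject if they induce a hypergraph outside $\cP$.
\step{Its correctness}
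An input in $\cP$ is never rejected. An $\varepsilon$-far input cannot satisfy
(i), since a hypergraph outside $\cP$ is a forbidden copy of itself. So it
satisfies (ii) for some $F$. A random map from $F$ fails to be injective with
probability at most $rh_0^2/(2N)\le c/2$. Hence each round rejects with
probability at least $c/2$, and the test errs with probability at most
$e^{-3}<0.1$.
\end{proof}

Several proofs of results of this kind are known. Ishigami \cite{I} applies his
regularity lemma \cite{Ireg} twice, once in a strong form, and then selects
representative colors. R\"odl and Schacht \cite{RS} treat hypergraphs without
parts by the regularity method. Elek and Szegedy \cite{ES} form an ultraproduct,
represent it by a measurable subset of $[0,1]^{2^k-1}$, and sample from that set
along a partition of the faces. Towsner \cite{Tow} proves induced and ordered
removal lemmas using points of density in an ultraproduct. Austin and Tao
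\cite{AT} cover colored, directed and partite hypergraphs. They use a structure
theorem for exchangeable random hypergraphs, followed by a discretization
through probability kernels.

Our proof owes the following to this literature. The plan of editing a finite
graph into one that has positive density in a limit comes from Lov\'asz and
Szegedy \cite{LS}, and also underlies \cite{RS,ES,AT}. The limit $X$ and
Lemma~\ref{lem:local}, including its proof, are taken from Tao
\cite[\S3]{Tao}; that argument is classical in the theory of exchangeable arrays
\cite{Ald}. Random training vertices are used in \cite{Ireg,AT}, and entropy is
used for regularity in \cite{TaoE}. The closest earlier argument is that of
Austin and Tao, whose kernels also resample the limit, level by level,
conditionally on finitely much observed data.

What appears to be new is to express the whole repair as one product density
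(Lemma~\ref{lem:tilt}) and to bound its error by one entropy inequality
(Lemma~\ref{lem:score}). These two lemmas do the work of the representation and
approximation steps in the proofs above. Like \cite{RS,ES,AT}, we argue by
compactness. So we prove the full statement of Ishigami's theorem, but we do not
recover the editing algorithm or the bounds that can be read off from his proof.

\section{Statement of the Main Theorem}

\begin{sett}
Fix integers $r\ge k\ge1$ and $b\ge1$, and write $[b]=\{1,\dots,b\}$. A
{\bf partite set} is a finite or countable set $U$ divided into parts
$U_1,\dots,U_r$. A {\bf face} of $U$ is a set of at most $k$ vertices, no two in
the same part. The empty set is a face. An {\bf edge} is a face of size $k$, and
$E(U)$ is the set of edges. A {\bf transversal} consists of one vertex from each
part. A map between partite sets is {\bf partitionwise} if it sends the $i$th
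part into the $i$th part for all $i$. Such a map sends edges to edges, whether
or not it is injective.
\end{sett}

\begin{df}[Graphs and patterns]
A {\bf graph} on $U$ is a coloring $G:E(U)\to[b]$. A {\bf pattern} $F$ on a
finite partite set assigns colors in $[b]$ to some of the edges, called
{\bf visible}. A finite graph is thus a pattern in which all edges are visible.
A {\bf copy} of $F$ in $G$ is a partitionwise map $\phi$ such that
$G(\phi(e))=F(e)$ for every visible edge $e$.
\end{df}

\begin{df}[Hosts and densities]
A {\bf host} is a graph $G$ on a partite set $\Omega$ whose parts
$\Omega_1,\dots,\Omega_r$ are finite probability spaces. A {\bf random map} into
$\Omega$ sends the vertices of its domain independently to random points of the
corresponding parts. Let $t(F,G)$ be the probability that a random map is a copy
of $F$ in $G$. For a $k$-set $I\subseteq[r]$, regard
$\Omega_I=\prod_{i\in I}\Omega_i$ as a set of edges with the product measure.
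\end{df}

\begin{thm}[Main Theorem; Ishigami \cite{I}]\label{thm:main}
Let $\varepsilon>0$ and $\cF=\bigcup_{h\ge1}\cF_h$, where $\cF_h$ is a family of
$h$-vertex patterns. There are $c>0$ and $h_0$ such that every host $G$, on any
$\Omega$, satisfies {\rm(i)} or {\rm(ii)}.
\begin{itemize}
\item[(i)] Some graph $G'$ on $\Omega$ has no copy of any $F\in\cF$ (in
particular $t(F,G')=0$), and
\[
\Prob_{e\in\Omega_I}[G'(e)\ne G(e)]\le\varepsilon
\qquad\text{for every $k$-set }I\subseteq[r].
\]
\item[(ii)] $t(F,G)\ge c$ for some $h\le h_0$ and some $F\in\cF_h$.
\end{itemize}
\end{thm}

In \cite{I} the host may also carry colors on faces of size less than $k$.
Neither alternative refers to those colors, so they can be left as they are; our
$b$ is the $b_k$ of \cite{I}. Theorem~\ref{thm:simple} is the case of two
colors, uniform measures and no invisible edges.

\section{Definitions of the Limit and of the Tilting Factors}

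We use Kolmogorov's extension theorem, Jensen's inequality, and basic properties
of conditional expectation and entropy. For a random variable $Y$ with finitely
many values and a $\sigma$-algebra $\cA$, put
\[
H(Y\mid\cA)=-\Ex\sum_y\Prob[Y=y\mid\cA]\log\Prob[Y=y\mid\cA],
\]
with natural logarithms, and write $H(Y)$ if $\cA$ is trivial. Enlarging $\cA$
does not increase this quantity, and the chain rule says that
$H(Y_1,\dots,Y_l)=\sum_iH(Y_i\mid Y_1,\dots,Y_{i-1})$. If $\sigma$-algebras
$\cA(1)\subseteq\cA(2)\subseteq\cdots$ generate $\cA$, then the martingale and
bounded convergence theorems give
\begin{equation}\label{eq:mart}
H(Y\mid\cA(m))\longrightarrow H(Y\mid\cA)\qquad(m\to\infty).
\end{equation}

\begin{df}[Limit]\label{df:limit}
A sequence of hosts $G_n$ {\bf converges} if $t(F):=\lim_nt(F,G_n)$ exists for
every pattern $F$. There are countably many patterns up to isomorphism, so every
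sequence has a convergent subsequence.

Fix a convergent sequence and a partite set $U$. If $\phi$ is a random map from
$U$ into $G_n$, then $G_n\circ\phi$ is a random graph on $U$. Its
finite-dimensional distributions converge as $n\to\infty$, and their limits are
consistent. By Kolmogorov's theorem there is a random graph $X$ on $U$, the
{\bf limit on $U$}, such that
\[
\Prob[X(e)=F(e)\text{ for all visible }e]=t(F)
\]
for every pattern $F$ on a finite subset of $U$. Since $t$ is invariant under
isomorphism,
\begin{equation}\label{eq:inv}
X\circ\pi\text{ is the limit on $U'$ for each partitionwise injection }
\pi:U'\to U.
\end{equation}
\end{df}

\begin{df}[Windows]
Let $T$ be a partite set of {\bf training vertices}, each part being a copy of
$\mathbb N$. Let $T(m)$ consist of the first $m$ vertices of every part. Let $V$
be a finite partite set disjoint from $T$, and let $X$ be the limit on $V\cup T$.
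Fix positive integers $m_0,\dots,m_k$, the {\bf window sizes}. For a face $g$ of
$V$ put
\begin{align*}
W_g&=\{e\in E(g\cup T(m_{|g|})):\ g\subseteq e\},\qquad Y_g=X|_{W_g},\\
\cA_g&=\sigma\bigl(X(e):\ e\in E(g\cup T),\ g\not\subseteq e\bigr),\\
\cB_g&=\sigma\bigl(X(e):\ e\in E(V\cup T),\ g\not\subseteq e\bigr).
\end{align*}
The finite set $W_g$ is the {\bf window} of $g$. If $g$ is an edge, then
$W_g=\{g\}$. We have $\cA_g\subseteq\cB_g$, and both are trivial for
$g=\emptyset$.
\end{df}

\begin{df}[Tilting factors and score]\label{df:tilt}
Let $y$ be a coloring of a set of edges containing $W_g$. Define the random
variables
\[
p_g(y)=\Prob\bigl[Y_g=y|_{W_g}\bigm|\cA_g\bigr],\qquad
\rho_g(y)=
\begin{cases}
\one[Y_g=y|_{W_g}]\big/p_g(y)&\text{if }p_g(y)>0,\\
1&\text{if }p_g(y)=0.
\end{cases}
\]
Multiplying by $\rho_g(y)$ forces $X$ to agree with $y$ on $W_g$ whenever
$\cA_g$ permits this, and does nothing otherwise.

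Let $x$ be a transversal of $V$. Below, $g\subseteq x$ always ranges over faces.
Put $W(x)=\bigcup_{g\subseteq x}W_g$ and $Y=X|_{W(x)}$. For a coloring $y$ of
$W(x)$, define its probability and its {\bf score} by
\[
q(y)=\Prob[Y=y],\qquad
s(y)=\Ex\Bigl[\one[Y=y]\prod_{g\subseteq x}\rho_g(y)\Bigr].
\]
For any two transversals $x,x'$, we identify $W(x)$ with $W(x')$ through the
partitionwise bijection $x\cup T\to x'\cup T$ that fixes $T$ pointwise. The
definitions of $q$ and $s$ involve only the law of $X$ on $x\cup T$. Hence, by
\eqref{eq:inv}, \emph{$q$ and $s$ are functions on a fixed finite set and depend
on neither $x$ nor $V$.}
\end{df}

\section{Lemmas and Their Proofs}

In the first three lemmas, a convergent sequence of hosts is fixed.

\begin{lemma}[Conditional probabilities are local]\label{lem:local}
For every face $g$ of $V$ and every coloring $y$ of $W_g$, almost surely
$\Prob[Y_g=y\mid\cB_g]=\Prob[Y_g=y\mid\cA_g]$.
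\end{lemma}

\begin{proof}
The parts of $T$ are infinite, so there is a partitionwise bijection
$\pi:g\cup T\to V\cup T$ fixing $g\cup T(m_{|g|})$ pointwise. It fixes every
edge of $W_g$, and it maps the edges that define $\cA_g$ onto those that define
$\cB_g$. By \eqref{eq:inv}, $X\circ\pi$ has the same law as the restriction of
$X$ to $g\cup T$. So the two conditional probabilities have the same law, and
hence the same $L^2$ norm. As $\cA_g\subseteq\cB_g$, the second is an orthogonal
projection of the first. By Pythagoras' theorem they are equal.
\end{proof}

\begin{lemma}[The factors form a density]\label{lem:tilt}
Let $\gamma$ be any graph on $V\cup T$, and let $\rho=\prod_g\rho_g(\gamma)$,
the product being over all faces of $V$. Then $d\Qrob=\rho\,d\Prob$ defines a
probability measure, and for every transversal $x$ of $V$,
\[
\Qrob[X=\gamma\text{ on }W(x)]=s(\gamma|_{W(x)}).
\]
In particular $0\le s\le1$.
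\end{lemma}

\begin{proof}
Write $\rho_g=\rho_g(\gamma)$. Since $p_g(\gamma)$ is $\cB_g$-measurable,
Lemma~\ref{lem:local} gives $\Ex[\rho_g\mid\cB_g]=1$. Thus
\begin{equation}\label{eq:delete}
\Ex[\rho_gZ]=\Ex[Z]\qquad\text{for every $\cB_g$-measurable }Z\ge0.
\end{equation}
If a face $f$ of $V$ does not contain $g$, then no edge of $f\cup T$ contains
$g$. So $\rho_f$ and $Y_f$ are $\cB_g$-measurable.

In $\Ex\prod_g\rho_g$, use \eqref{eq:delete} to delete the factors one at a
time, larger faces first. Each deletion is valid because no other remaining face
contains the deleted one. This gives $\Ex\rho=1$.

In $\Ex\bigl[\one[X=\gamma\text{ on }W(x)]\prod_g\rho_g\bigr]$, delete in the
same order only the factors with $g\not\subseteq x$. No face $f\subseteq x$
contains such a $g$, and the indicator is a function of $(Y_f)_{f\subseteq x}$.
So these deletions are valid too. What remains is $s(\gamma|_{W(x)})$.
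\end{proof}

\begin{lemma}[The average score is high]\label{lem:score}
For every $\varepsilon>0$ there are window sizes $m_0\ge\dots\ge m_k$ such that
$\sum_yq(y)s(y)>1-\varepsilon$.
\end{lemma}

\begin{proof}
Fix a transversal $x$. For a face $g\subseteq x$, let $\cA_g(m)$ be generated by
the colors of the edges of $g\cup T(m)$ that do not contain $g$. These
$\sigma$-algebras increase with $m$ and generate $\cA_g$.

Put $m_k=1$. Suppose that $m_j$ has been chosen, where $j\ge1$. This determines
$Y_g$ for $|g|=j$. By \eqref{eq:mart}, we can choose $m_{j-1}\ge m_j$ so that
\[
H(Y_g\mid\cA_g(m_{j-1}))\le H(Y_g\mid\cA_g)+2^{-r}\varepsilon
\qquad\text{for all $g\subseteq x$ with }|g|=j.
\]

Now let all the sizes be chosen, and let $|g|=j\ge1$. An edge $e$ of
$g\cup T(m_{j-1})$ that does not contain $g$ lies in $W_f$ for
$f=e\cap g\subsetneq g$, because $m_{|f|}\ge m_{j-1}$. Therefore
\[
H\bigl(Y_g\bigm|(Y_f)_{f\subsetneq g}\bigr)
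\le H(Y_g\mid\cA_g)+2^{-r}\varepsilon.
\]
For $g=\emptyset$ this inequality is trivial. Apply the chain rule to
$Y=(Y_g)_{g\subseteq x}$, listing smaller faces first. There are at most $2^r$
faces, so
\begin{equation}\label{eq:chain}
H(Y)\le\sum_{g\subseteq x}H\bigl(Y_g\bigm|(Y_f)_{f\subsetneq g}\bigr)
\le\sum_{g\subseteq x}H(Y_g\mid\cA_g)+\varepsilon.
\end{equation}

Let $P_g$ be the random variable that equals $p_g(y)$ on the event $Y=y$. It is
the conditional probability, given $\cA_g$, of the value that $Y_g$ actually
takes. So $P_g>0$ almost surely, and $\Ex\log P_g=-H(Y_g\mid\cA_g)$. Likewise
$\Ex\log q(Y)=-H(Y)$. On the event $Y=y$ we have $\rho_g(y)=1/P_g$ almost
surely. By Jensen's inequality and \eqref{eq:chain},
\begin{align*}
\sum_yq(y)s(y)=\Ex\,\frac{q(Y)}{\prod_{g\subseteq x}P_g}
&\ge\exp\Bigl(-H(Y)+\sum_{g\subseteq x}H(Y_g\mid\cA_g)\Bigr)\\
&\ge e^{-\varepsilon}>1-\varepsilon.\qedhere
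\end{align*}
\end{proof}

The last lemma is a standard convexity estimate. We need it only because copies
may fail to be injective.

\begin{lemma}[Cloning vertices]\label{lem:clone}
If a finite graph $K$ contains a copy of an $h$-vertex pattern $F$, then
$t(F,G)\ge t(K,G)^{h^r}$ for every host $G$.
\end{lemma}

\begin{proof}
Form $K'$ from $K$ by replacing the $i$th part with $h$ disjoint replicas of it,
each edge inheriting its color from $K$. Let $p$ be the conditional probability
that a random map is a copy of $K$ in $G$, given its values outside the $i$th
part. The replicas are mapped independently, and no edge meets two of them.
Hence
\[
t(K',G)=\Ex[p^h]\ge(\Ex p)^h=t(K,G)^h.
\]
Doing this for $i=1,\dots,r$ in turn gives a graph $K^*$ with
$t(K^*,G)\ge t(K,G)^{h^r}$. Every vertex of $K$ has $h$ clones in $K^*$, so the
copy of $F$ in $K$ lifts to an injective copy in $K^*$. Thus
$t(F,G)\ge t(K^*,G)$.
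\end{proof}

\section{Body of the Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails for some $\cF$ and $\varepsilon$.
\step{Passing to the limit}
For each $n$ there is a host $G_n$ that satisfies neither (i) nor (ii) with
$c=1/n$ and $h_0=n$. Pass to a convergent subsequence. Then
\begin{equation}\label{eq:zero}
t(F)=0\qquad\text{for every }F\in\cF.
\end{equation}
Fix window sizes as in Lemma~\ref{lem:score}. The functions $q$ and $s$ are now
fixed and do not depend on $n$.
\step{Placing the training vertices}
Let $V$ be the vertex set of $G_n$. Take a random map $\tau:T\to V$ and extend
it by the identity on $V$. Then $\gamma=G_n\circ\tau$ is a graph on $V\cup T$
that equals $G_n$ on $E(V)$. Independently of $\tau$, take a transversal $x$ of
$V$ at random from the product of the $r$ probability spaces.

The vertices of $x$ and the vertices $\tau(w)$, $w\in T$, are independent random
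points of their parts. So, under the identification in
Definition~\ref{df:tilt}, $\gamma|_{W(x)}$ is distributed as the sample
$G_n\circ\phi$ of Definition~\ref{df:limit} restricted to a fixed finite set of
edges. Its law therefore tends to $q$, and
\[
\lim_{n\to\infty}\Ex_\tau\Ex_x\,s(\gamma|_{W(x)})
=\sum_yq(y)s(y)>1-\varepsilon.
\]
Fix $n$, and then $\tau$, such that
\begin{equation}\label{eq:good}
\Ex_x\,s(\gamma|_{W(x)})>1-\varepsilon.
\end{equation}
\step{Editing $G_n$}
Let $X$ be the limit on $V\cup T$, and let $\Qrob$ be the measure that
Lemma~\ref{lem:tilt} associates with $\gamma$. For a graph $K$ on $V$, put
\[
d(K)=\Prob_x[K(e)\ne G_n(e)\text{ for some edge }e\subseteq x].
\]
Every edge $e\subseteq x$ belongs to $W(x)$ and has $\gamma(e)=G_n(e)$. So
Lemma~\ref{lem:tilt} and \eqref{eq:good} give
\[
\Ex_{\Qrob}\,d(X|_{E(V)})
\le1-\Ex_x\,\Qrob[X=\gamma\text{ on }W(x)]<\varepsilon.
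\]
Hence there is a graph $G'$ on $V$ with $d(G')<\varepsilon$ and
$\Qrob[X|_{E(V)}=G']>0$. For each $k$-set $I$, the vertices of $x$ with indices
in $I$ form a random edge of $\Omega_I$. Thus $G'$ satisfies the inequality in
(i).
\step{Excluding the forbidden patterns}
Since $\Qrob$ has a density with respect to $\Prob$,
\[
t(G')=\Prob[X|_{E(V)}=G']>0.
\]
Suppose that $G'$ contains a copy of some $F\in\cF_h$. Apply
Lemma~\ref{lem:clone} with $K=G'$ and $G=G_l$, and let $l\to\infty$. This gives
$t(F)\ge t(G')^{h^r}>0$, contrary to \eqref{eq:zero}. So $G'$ has no copy of any
member of $\cF$. Then $G_n$ satisfies (i), which contradicts its choice.
\end{proof}

\begin{remark}[Hypergraphs without parts]
The same argument proves the theorem of R\"odl and Schacht \cite{RS}. There,
edges are arbitrary $k$-sets, copies are injective, and $t(F,G)$ is defined by a
uniformly random injection. The claim is that each $G$ on $N\ge h_0$ vertices
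can be made free of $\cF$ by recoloring at most $\varepsilon\binom Nk$ edges,
unless $t(F,G)\ge c$ for some $F\in\cF$ on at most $h_0$ vertices.

The counterexample $G_n$ now has at least $n$ vertices. Take $T=\mathbb N$, let
all sets of size at most $k$ be faces, and replace transversals by ordered
$k$-tuples of distinct vertices. Lemmas~\ref{lem:local}--\ref{lem:score} and
their proofs are unchanged, with $2^k$ in place of $2^r$. Give $\gamma(e)$ the
color $1$ when $\tau$ is not injective on $e$. With probability tending to $1$,
$\tau$ is injective on $x\cup T(m_0)$, so the law of $\gamma|_{W(x)}$ still
tends to $q$. Finally, an injective copy of $F$ in $G'$ gives $t(F)\ge t(G')>0$
directly, and Lemma~\ref{lem:clone} is not needed.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ald} D.~J.~Aldous, Exchangeability and related topics, in
\emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIII}, Lecture Notes in
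Math. {\bf 1117}, Springer, 1985, 1--198.

\bibitem{AS1} N.~Alon and A.~Shapira, Every monotone graph property is testable,
\emph{Proc. STOC 2005}, 128--137.

\bibitem{AS2} N.~Alon and A.~Shapira, A characterization of the (natural) graph
properties testable with one-sided error, \emph{SIAM J. Comput.} {\bf 37}
(2008), 1703--1727.

\bibitem{AT} T.~Austin and T.~Tao, Testability and repair of hereditary
hypergraph properties, \emph{Random Structures Algorithms} {\bf 36} (2010),
373--463.

\bibitem{ES} G.~Elek and B.~Szegedy, A measure-theoretic approach to the theory
of dense hypergraphs, \emph{Adv. Math.} {\bf 231} (2012), 1731--1772.

\bibitem{G} W.~T.~Gowers, Hypergraph regularity and the multidimensional
Szemer\'edi theorem, \emph{Ann. of Math.} {\bf 166} (2007), 897--946.

\bibitem{I} Y.~Ishigami, Removal lemma for infinitely-many forbidden hypergraphs
and property testing, {\tt arXiv:math/0612669}.

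\bibitem{Ireg} Y.~Ishigami, A simple regularization of hypergraphs,
{\tt arXiv:math/0612838}.

\bibitem{LS} L.~Lov\'asz and B.~Szegedy, Graph limits and testing hereditary
graph properties, Technical Report MSR-TR-2005-110, Microsoft Research, 2005.

\bibitem{NRS} B.~Nagle, V.~R\"odl and M.~Schacht, The counting lemma for regular
$k$-uniform hypergraphs, \emph{Random Structures Algorithms} {\bf 28} (2006),
113--179.

\bibitem{RS} V.~R\"odl and M.~Schacht, Generalizations of the removal lemma,
\emph{Combinatorica} {\bf 29} (2009), 467--501.

\bibitem{RSk} V.~R\"odl and J.~Skokan, Regularity lemma for $k$-uniform
hypergraphs, \emph{Random Structures Algorithms} {\bf 25} (2004), 1--42.

\bibitem{RuSz} I.~Z.~Ruzsa and E.~Szemer\'edi, Triple systems with no six points
carrying three triangles, \emph{Colloq. Math. Soc. J\'anos Bolyai} {\bf 18},
North-Holland, 1978, 939--945.

\bibitem{So} J.~Solymosi, A note on a question of Erd\H{o}s and Graham,
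\emph{Combin. Probab. Comput.} {\bf 13} (2004), 263--267.

\bibitem{TaoE} T.~Tao, Szemer\'edi's regularity lemma revisited,
\emph{Contrib. Discrete Math.} {\bf 1} (2006), 8--28.

\bibitem{Tao} T.~Tao, A correspondence principle between (hyper)graph theory and
probability theory, and the (hyper)graph removal lemma, \emph{J. Anal. Math.}
{\bf 103} (2007), 1--45.

\bibitem{Tow} H.~Towsner, A removal lemma for ordered hypergraphs,
{\tt arXiv:2101.09769}.

\end{thebibliography}
\end{document}
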